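\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sh}{\operatorname{sh}}

\title{Sharp $L^p$-asymptotics with $1\le p<2$ for multi-dimensional\\ dissipative balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study small smooth solutions of general hyperbolic-parabolic balance laws in $\R^d$, $d\ge2$, under a dissipation condition of Shizuta--Kawashima type. Their decay in $L^p$ is classical for $p\ge2$, while for $p<2$ the sharp rates were known only for particular models. We prove that the rate found by Hoff and Zumbrun for the compressible Navier--Stokes equations is an upper bound for every such system and every $1\le p\le2$. Neither rotational invariance nor constant multiplicity of the characteristics is assumed. We also compute the limit of the normalized $L^p$-norm in terms of the curvature of the wave front, and show that the constant state is $L^1$-stable exactly when the flux Jacobians of the equilibrium system commute. The source term is handled by the cancellation in the Green's function that Wu and Zhou used for a two-phase fluid model. The explicit spectral computation is replaced by a resolvent formula and a finiteness theorem from o-minimal geometry. The results apply to compressible magnetohydrodynamics with a nonzero background field.

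\section{Introduction}

This paper is concerned with the Cauchy problem for a general system of hyperbolic-parabolic balance laws
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\displaystyle w_t+\sum_{j=1}^d f_j(w)_{x_j}=\sum_{j,k=1}^d\big(B_{jk}(w)w_{x_k}\big)_{x_j}+g(w),\qquad (x,t)\in\R^d\times\R^+,\quad d\ge2,\\[2mm]
w|_{t=0}=w_0 .
\end{array}\right.
\end{equation}
The unknown $w(x,t)\in\R^n$ is the deviation from a constant equilibrium. The fluxes $f_j$, the viscosity matrices $B_{jk}$ and the source $g$ are smooth near $w=0$, and $g(0)=0$. Either the viscosity or the source may be absent. We write
\[
A(\xi)=\sum_j\xi_jf_j'(0),\quad B(\xi)=\sum_{j,k}\xi_j\xi_kB_{jk}(0),\quad L=-g'(0),\quad E(\xi)=-L-iA(\xi)-B(\xi),
\]
and make two assumptions.
\begin{itemize}
\item[(H1)] Zero is a semisimple eigenvalue of $L$, the other eigenvalues have positive real parts, and $g$ takes its values in $\operatorname{Ran}L$.
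\item[(H2)] $|e^{tE(\xi)}|\le C\exp\big(-\frac{c|\xi|^2t}{1+|\xi|^2}\big)$ for all $\xi\in\R^d$ and $t\ge0$.
\end{itemize}
Condition (H1) says that \eqref{sys} consists of conservation laws and relaxation equations. By \cite{UKS,SK}, condition (H2) holds under the following \emph{Shizuta--Kawashima condition}. For some symmetric positive definite matrix $S$, the matrix $SA(\xi)$ is symmetric and $SB(\xi)$, $SL$ are symmetric and nonnegative; and for $\xi\neq0$ no eigenvector of $A(\xi)$ lies in $\ker B(\xi)\cap\ker L$. This covers viscous gas dynamics, viscous resistive magnetohydrodynamics (MHD), many relaxation models and the two-phase model of Choi \cite{Choi}.

The general theory of \eqref{sys} is well developed for $p\ge2$. Small global solutions were constructed by Kawashima \cite{Kaw} and Kawashima and Shizuta \cite{KS} in the viscous case, and by Yong \cite{Yong} in the relaxation case. Their decay at the rate of the heat kernel was studied in \cite{Kaw}, by Bianchini, Hanouzet and Natalini \cite{BHN}, by Xu and Kawashima \cite{XK} in Besov spaces, and by Zeng \cite{Zeng} when viscosity and relaxation are both present. Recently Sroczinski \cite{Sro} treated relaxation systems without an entropy. In one space dimension the range $1\le p<2$ is also understood, see Liu and Zeng \cite{LZ} and \cite{BHN}. In several dimensions the Green's function has no explicit form in general, and for this reason the results of \cite{BHN} stop at $p=2$.

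For $d\ge2$ and $p<2$ the heat kernel no longer gives the right rate. Set
\begin{equation}\label{rate}
\gamma_k(p)=\frac d2\Big(1-\frac1p\Big)-\frac k2\Big(\frac1p-\frac12\Big),
\end{equation}
so that $\gamma_0(p)$ is the exponent of the heat kernel. Hoff and Zumbrun \cite{HZ1,HZ2} discovered that sound waves in the compressible Navier--Stokes equations have the size $t^{-\gamma_{d-1}(p)}$ in $L^p$. In particular they grow like $t^{\frac{d-1}4}$ in $L^1$. Further results for that system are due to Liu and Wang \cite{LW} and Kobayashi and Shibata \cite{KoS}, and viscoelastic models were treated in \cite{Ish,KT,LiW}. Wu and Zhou \cite{WZ} obtained the same rate for $d=3$ and $1<p\le2$ for the two-phase model, which is not conservative. They observed that the drag forces enter the two momentum equations with opposite signs. Hence these forces meet only a difference of two columns of the Green's function, and in this difference the leading sound wave cancels. All these works use rotational invariance, which reduces the problem to the classical wave operator.

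Our aim is to settle the range $1\le p<2$ for the general system \eqref{sys}. The answer is expressed through the equilibrium system. Let $X=\ker L$ and let $\Pi$ be the projection onto $X$ along $\operatorname{Ran}L$. Let $L^\dagger$ be the inverse of $L$ on $\operatorname{Ran}L$, extended by zero on $X$. Define
\[
A^0(\xi)=\sum_k\xi_kA^0_k=\Pi A(\xi)|_X,\qquad D(\xi)=\Pi\big(B(\xi)+A(\xi)L^\dagger A(\xi)\big)|_X,\qquad \mm=\Pi\int_{\R^d}w_0\,dx .
\]
These are the equilibrium symbol, the Chapman--Enskog viscosity and the conserved mass. The matrix $A^0(\xi)$ is diagonalizable with real spectrum (Lemma \ref{Lhyp}). Let $\Omega\subset\R^d\setminus\{0\}$ be the open cone of full measure on which it has the largest number $J$ of distinct eigenvalues. On $\Omega$ the eigenvalues $\nu_1<\dots<\nu_J$ and the eigenprojections $P_j$ are analytic, and we put $D_j=P_jDP_j$. For $\omega\in\Omega\cap\Sp$, let $\kappa_j(\omega)$ and $\iota_j(\omega)$ be the determinant and the signature of $\nabla^2\nu_j(\omega)$ restricted to $\omega^\perp$. Finally, for $z\in\R$ and $1\le p<2$, let
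\begin{align}
\Phi_j(\omega,z)&=\frac{2}{(2\pi)^{\frac{d+1}2}}\int_0^\infty\cos\Big(rz-\frac{\pi\iota_j(\omega)}4\Big)\,r^{\frac{d-1}2}e^{-r^2D_j(\omega)}P_j(\omega)\mm\,dr,\label{Phi}\\
\mathcal C_p(\mm)&=\Big(\frac12\sum_{j=1}^J\int_{\Sp}\int_\R|\kappa_j(\omega)|^{1-\frac p2}\,|\Phi_j(\omega,z)|^p\,dz\,d\omega\Big)^{\frac1p}.\label{Cp}
\end{align}
Throughout, $N=[d/2]+1$ and $s=2N+2$, so that $s=6$ for $d=2,3$. The main results are the following two theorems.

\begin{theorem}\label{T1}
Assume (H1) and (H2). There are $\varepsilon_0,C>0$ such that every solution $w\in C([0,\infty);H^s)$ of \eqref{sys} with
\begin{equation}\label{small}
\varepsilon:=\sup_{t\ge0}\|w(t)\|_{H^s}+\|w_0\|_{W^{s-2,1}}\le\varepsilon_0
\end{equation}
satisfies
\begin{equation}\label{upper}
\|w(t)\|_{L^p}\le C\varepsilon(1+t)^{-\gamma_{d-1}(p)},\qquad1\le p\le2,
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\gamma_{d-1}(p)}\|w(t)\|_{L^p}=\mathcal C_p(\mm),\qquad1\le p<2 .
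\end{equation}
The limit is positive if and only if $\kappa_j(\omega)P_j(\omega)\mm\ne0$ for some $j$ and some $\omega\in\Omega\cap\Sp$.
\end{theorem}

\begin{theorem}\label{T2}
Let $w$ be as in Theorem \ref{T1} and let $1\le p\le2$.

{\rm(i)} If $A^0_1,\dots,A^0_d$ commute, then $\|w(t)\|_{L^p}\le C\varepsilon(1+t)^{-\gamma_0(p)}$. In particular $\|w(t)\|_{L^1}\le C\varepsilon$.

{\rm(ii)} If $\nabla^2\nu_j$ has rank $k$ at a point of $\Omega$ where $P_j\mm\ne0$, then $\liminf_{t\to\infty}t^{\gamma_k(p)}\|w(t)\|_{L^p}>0$.

{\rm(iii)} If $A^0_1,\dots,A^0_d$ do not commute, then $\liminf_{t\to\infty}t^{-1/4}\|w(t)\|_{L^1}>0$ whenever $\mm$ lies outside a fixed proper subspace of $X$.
\end{theorem}

\begin{remark}
The existence theory reduces \eqref{small} to a condition on the data. For strictly entropy dissipative relaxation systems with the Shizuta--Kawashima condition, small data in $H^s$ give a global solution with $\sup_t\|w(t)\|_{H^s}\le C\|w_0\|_{H^s}$, see \cite{Yong} and \cite[Theorem 2.5]{BHN}. The same holds for the viscous systems of \cite{Kaw,KS} and for the two-phase model \cite{Choi,WZZ}. For the systems of \cite{Sro} it holds when $d\ge3$, with $\|w_0\|_{H^s\cap L^1}$ on the right. In all these cases the theorems apply to every $w_0$ that is small in $H^s\cap W^{s-2,1}$. We have not tried to minimize $s$.
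\end{remark}

\begin{remark}\label{Rmodels}
For three-dimensional viscous resistive MHD with a nonzero background field, the characteristic speeds are anisotropic and change multiplicity. Theorem \ref{T1} gives
\[
\|w(t)\|_{L^p}=\big(\mathcal C_p(\mm)+o(1)\big)\,t^{-(2-\frac5{2p})},\qquad1\le p<2,
\]
and $\mathcal C_p(\mm)>0$ unless the excess mass and the total momentum both vanish. The same formula holds for the two-phase model. It adds to \cite{WZ} the endpoint $p=1$, the optimality of the rate and the constant. Both models are checked in the appendix.
\end{remark}

\begin{remark}
Theorem \ref{T2} is a dissipative counterpart of the theorems of Brenner \cite{Bre} and Rauch \cite{Rau} on hyperbolic systems. When $d=2$ the two theorems determine the growth in $L^1$ of every system for generic mass: the norm is bounded in the commuting case, and is asymptotic to a positive multiple of $t^{1/4}$ otherwise. When $d\ge3$ there are non-commuting systems with all $\kappa_j\equiv0$. For these we obtain the lower bound in {\rm(ii)} and the upper bound $o(t^{-\gamma_{d-1}(p)})$ for $p<2$, but not the exact exponent.
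\end{remark}

Let us describe the proof and its difficulties. We follow the plan of \cite{WZ}: a frequency decomposition of the Green's function, a cancellation for the terms not in divergence form, and Duhamel's principle. The general form of the cancellation is that the low frequency part gains one derivative when it acts on $\operatorname{Ran}L$. For relaxation systems this already appears in \cite{BHN}.

The main difficulty is the $L^1$-norm of the low frequency part. The Cauchy--Schwarz inequality on the ball $|x|\le Ct$ gives only $t^{d/4}$. The usual tools for gaining the missing factor, stationary phase and the decomposition of Seeger, Sogge and Stein \cite{SSS}, need smooth eigenvalues. Here the eigenvalues may cross, and the viscosity couples the crossing modes. We therefore do not diagonalize. Instead we use the resolvent to write the kernel as a superposition of plane wave integrals whose phases and amplitudes are rough but subanalytic. Along a line, each such integral changes monotonicity a bounded number of times, uniformly in $t$. So the Cauchy--Schwarz inequality is needed in only $d-1$ variables. The idea of counting changes of monotonicity of a parametric integral by o-minimality comes from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Our estimate also shows that a small set of directions contributes little. This allows us to discard crossings and caustics and to prove \eqref{limit} by stationary phase.

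\medskip
\noindent\textbf{Notation.} The letters $C$ and $c$ stand for positive constants independent of $t$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Since $N>d/2$, we have $\|f\|_1\le C\|\hat f\|_{H^N}$. We fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\psi(\zeta)=\chi_0(|\zeta|)-\chi_0(2|\zeta|)$ is supported in $\mathcal A=\{\frac12\le|\zeta|\le2\}$. If $\pi_k:\R^d\to\R^{d-1}$ omits the $k$-th coordinate, the shadow of an open set $\cO$ is $\sh(\cO)=\max_k|\pi_k\cO|$. ``Subanalytic'' always means globally subanalytic.

\medskip
Section 2 contains the spectral analysis. The Green's function is estimated in Section 3, and Theorems \ref{T1} and \ref{T2} are proved in Section 4. The appendix states the quoted tools and treats the two models.

\section{Green's function}

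\subsection{Linearization and reformulation}

We write \eqref{sys} as
\begin{equation}\label{ref}
w_t=E(-i\nabla)w+\mathcal N,\qquad\mathcal N=F_0+\sum_{j=1}^d\partial_jF_j,
\end{equation}
where
\[
F_0=g(w)+Lw,\qquad F_j=-\big(f_j(w)-f_j(0)-f_j'(0)w\big)+\sum_k\big(B_{jk}(w)-B_{jk}(0)\big)\partial_kw .
\]
All these terms are at least quadratic. The term $F_0$ is not a derivative, but (H1) gives
\begin{equation}\label{F0}
F_0=(I-\Pi)F_0 .
\end{equation}
For the two-phase model, \eqref{F0} says that the two drag forces are opposite. The Green's function is $G(\cdot,t)=\Fi[e^{tE}]$.

\subsection{Spectral analysis}

\textbf{\textit{Low frequency part.}} Fix $\eta>0$ small. By (H1), on a neighborhood of the ball $|\xi|\le8\eta$ the spectrum of $E(\xi)$ splits into a group near $0$ and a group in $\{\operatorname{Re}z\le-c\}$. The total projection $P(\xi)$ of the first group is analytic, and $P(0)=\Pi$. Put
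\[
U=P|_X\,(\Pi P|_X)^{-1},\qquad V=\Pi P,\qquad M=VEU .
\]

\begin{lemma}\label{Lblock}
The matrices $U,V,M$ are analytic near $\{|\xi|\le8\eta\}$, $U(0)$ is the inclusion of $X$, and $V(0)=\Pi$. Moreover
\begin{equation}\label{block}
e^{tE}P=Ue^{tM}V,\qquad|e^{tM(\xi)}|\le Ce^{-ct|\xi|^2},\qquad M(\xi)=-iA^0(\xi)-D(\xi)+O(|\xi|^3).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pi U=VU=I_X$, $UV=P$ and $EU=UM$. This gives the first identity, and also $e^{tM}=Ve^{tE}U$, so the bound follows from (H2). Since $\Pi L=0$, we have $M=\Pi EU=-\Pi(iA+B)U$. Let $U_1$ be the linear part of $U$. Then $\Pi U_1=0$, and the linear terms of $EU=UM$ give $LU_1=-i(I-\Pi)A|_X$. Hence $U_1=-iL^\dagger A|_X$, which yields the expansion.
\end{proof}

\begin{lemma}\label{Lhyp}
For every $\xi$ the matrix $A^0(\xi)$ is diagonalizable with real eigenvalues, and its eigenprojections are bounded uniformly in $\xi$. The gradients $\nabla\nu_j$ are bounded on $\Omega$. If all Hessians $\nabla^2\nu_j$ vanish on $\Omega$, then $A_1^0,\dots,A^0_d$ commute.
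\end{lemma}

\begin{proof}
By \eqref{block}, $e^{-iA^0(\xi)}=\lim_{t\to\infty}e^{tM(\xi/t)}$ is bounded uniformly in $\xi\in\R^d$. So the eigenvalues are real and semisimple. The projection for an eigenvalue $\nu$ is the mean value over $v\in\R$ of $e^{iv\nu}e^{-ivA^0(\xi)}$, and is therefore bounded. The identity $(\partial_k\nu_j)P_j=P_jA^0_kP_j$ then bounds the gradients.

For the last claim we argue as in \cite{Bre}. On a small ball $\nu_j=a_j\cdot\xi$, with distinct $a_j\in\R^d$. The resulting factorization of the characteristic polynomial holds for all $\xi$. Thus, off finitely many hyperplanes, the eigenprojections are
\[
\prod_{k\ne j}\frac{A^0(\xi)-a_k\cdot\xi}{(a_j-a_k)\cdot\xi}.
\]
They are bounded, so the real linear factors of the denominator divide the numerator one after another. Hence they are constant, and the $A^0_k$ are simultaneously diagonalizable.
\end{proof}

Away from the crossings only the diagonal blocks of $D$ matter. This is the effective viscosity of \cite{HZ1,LZ}.

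\begin{lemma}\label{Lavg}
Uniformly for $\zeta$ in compact subsets of $\Omega$,
\begin{equation}\label{avg}
e^{\lambda^2M(\zeta/\lambda)}=\sum_{j=1}^Je^{-i\lambda\nu_j(\zeta)}e^{-D_j(\zeta)}P_j(\zeta)+O(\lambda^{-1}),\qquad\lambda\to\infty .
\end{equation}
Moreover $|e^{-D_j(\zeta)}P_j(\zeta)|\le Ce^{-c|\zeta|^2}$ on all of $\Omega$.
\end{lemma}

\begin{proof}
We have $\lambda^2M(\zeta/\lambda)=-i\lambda A^0-D+O(\lambda^{-1})$. With $Z=i\sum_{j\ne k}(\nu_j-\nu_k)^{-1}P_jDP_k$,
\[
(I+Z/\lambda)^{-1}\,\lambda^2M(\zeta/\lambda)\,(I+Z/\lambda)=-i\lambda A^0-\sum_jD_j+O(\lambda^{-1}).
\]
The first two terms on the right commute, and they generate a semigroup that is bounded on $[0,1]$ uniformly in $\lambda$. So \eqref{avg} follows from Duhamel's formula. To get the last bound, multiply \eqref{avg} by $P_j$, use \eqref{block}, and let $\lambda\to\infty$.
\end{proof}

With $\chi(\xi)=\chi_0(|\xi|/\eta)$ we define
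\[
K=\Fi[\chi e^{tM}],\qquad G^l=\Fi[\chi Ue^{tM}V],\qquad G^h=G-G^l .
\]

\noindent\textbf{\textit{High frequency part.}} The part $G^h$ contains the middle and high frequencies, together with the damped low frequency modes.

\begin{lemma}\label{Lhigh}
We have $|\hat G^h(\xi,t)|\le Ce^{-ct}$ and $\|G^h(t)*f\|_1\le Ce^{-ct}\|f\|_{W^{2N,1}}$.
\end{lemma}

\begin{proof}
We claim that $|\partial_\xi^\beta\hat G^h|\le Ce^{-ct}(1+|\xi|)^{|\beta|}$ for $|\beta|\le N$. For $\chi e^{tE}(I-P)$ this follows from Cauchy's formula on a fixed contour in the left half-plane. For $(1-\chi)e^{tE}$ it follows by induction from (H2) and
\[
\partial^\beta e^{tE}=\sum_{0<\beta'\le\beta}\binom\beta{\beta'}\int_0^te^{(t-\tau)E}\,(\partial^{\beta'}E)\,\partial^{\beta-\beta'}e^{\tau E}\,d\tau,\qquad|\partial^{\beta'}E|\le C(1+|\xi|).
\]
Since $N>d/2$, the function $(1+|\xi|^2)^{-N}\hat G^h$ has $H^N$-norm at most $Ce^{-ct}$. Its inverse Fourier transform obeys the same bound in $L^1$, and we convolve it with $(1-\Delta)^Nf$.
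\end{proof}

\section{$L^p$-behavior of Green's function}

\subsection{Representation of the low frequency part in Fourier space}

Let $t\ge1$, $0<\rho\le4\eta$ and $T=t\rho^2$. By \eqref{block} there is $c_1>0$ such that $|e^{vtM(\xi)}|\le Ce^{-c_1vT}$ for $v\ge0$ and $\xi\in\rho\mathcal A$. Put $\tau_0=1-c_1T$. For $\tau\in\R$,
\begin{equation}\label{res}
\cR(\tau,\xi):=\big(\tau_0-i\tau-tM(\xi)\big)^{-1}=\int_0^\infty e^{-v(\tau_0-i\tau)}e^{vtM(\xi)}dv,\qquad|\cR|\le C .
\end{equation}
The square $\cR^2$ is given by the same integral with an extra factor $v$, and it is integrable in $\tau$. Fourier inversion at $v=1$ gives
\begin{equation}\label{inv}
e^{tM(\xi)}=\frac{e^{\tau_0}}{2\pi}\int_\R e^{-i\tau}\,\cR(\tau,\xi)^2\,d\tau .
\end{equation}
Let $n_0=\dim X$, and let $\mu_1(\omega)\le\dots\le\mu_{n_0}(\omega)$ be the eigenvalues of $A^0(\omega)$ counted with multiplicity. They are semialgebraic on the whole sphere. We write $\widetilde M=M+iA^0$, so that $\widetilde M=O(|\xi|^2)$.

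\begin{lemma}\label{Lrep}
For $|\beta|\le N$, $r\in[\frac12,2]$ and $\omega\in\Sp$,
\begin{equation}\label{rep}
(\partial_\xi^\beta e^{tM})(\rho r\omega)=t^{|\beta|}e^{-c_1T}\sum_{j=1}^{n_0}\int_\R e^{-ir(t\rho\mu_j(\omega)+u)}\,b_j(t,\rho,u,r,\omega)\,du .
\end{equation}
Here $b_j$ is smooth in $r$, each $\partial_r^kb_j$ is subanalytic in all its variables, and
\begin{equation}\label{amp}
|\partial_r^kb_j|\le C_k(1+T)^{k+2}(1+|u|)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{inv} in $\xi$. The matrix $\partial_\xi^\beta(\cR^2)$ is a linear combination of products of at least two factors $\cR$ and at most $|\beta|$ factors $t\,\partial^{\beta'}M$. Now put $\xi=\rho r\omega$ and $\tau=r\sigma$. Then
\[
\widetilde\cR:=r\,\cR(r\sigma,\rho r\omega)=\big(Y-i(\sigma-t\rho A^0(\omega))\big)^{-1},\qquad Y=\frac{\tau_0-t\widetilde M(\rho r\omega)}r,
\]
and $|\partial_r^kY|\le C_k(1+T)$ for $k\ge0$. The large term $\sigma-t\rho A^0(\omega)$ does not depend on $r$.

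Let $\Delta=\min_j|\sigma-t\rho\mu_j(\omega)|$. By Lemma \ref{Lhyp}, $|(\sigma-t\rho A^0(\omega))^{-1}|\le C/\Delta$. We use a Neumann series when $\Delta$ exceeds a large multiple of $1+T$, and \eqref{res} otherwise. This gives
\[
|\widetilde\cR|\le C\min\Big\{1,\frac{1+T}{1+\Delta}\Big\}.
\]
Since $\partial_r\widetilde\cR=-\widetilde\cR(\partial_rY)\widetilde\cR$, the function
\[
b=\frac{e\,r}{2\pi t^{|\beta|}}\,\big(\partial_\xi^\beta(\cR^2)\big)(r\sigma,\rho r\omega)
\]
satisfies $|\partial_r^kb|\le C_k(1+T)^{k+2}(1+\Delta)^{-2}$.

Let $I_j$ be the set of $\sigma$ for which $j$ is the smallest index attaining $\Delta$. These sets partition $\R$ and do not depend on $r$. On $I_j$ we substitute $\sigma=t\rho\mu_j(\omega)+u$, so that $\Delta=|u|$, and we set $b_j=b\mathbf 1_{I_j}$. This proves \eqref{rep} and \eqref{amp}. Finally, $\partial_r^kb_j$ is obtained by semialgebraic operations from $M$ and its derivatives on the compact ball $|\xi|\le8\eta$. Hence it is subanalytic.
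\end{proof}

\subsection{$L^1$-estimate of the low frequency part}

The next lemma is the central estimate. It requires no smoothness in $\omega$, and the phase may be arbitrarily large.

\begin{lemma}\label{Ltame}
Let $\phi(\upsilon,\omega)$ and $b(\upsilon,\omega)$ be subanalytic functions of a parameter $\upsilon$ and of $\omega\in\Sp$. Suppose that $\phi$ is real and that $b(\upsilon,\cdot)$ is bounded for each $\upsilon$. Then for every $q\in C^N(\R^d)$ supported in $\mathcal A$ and every bounded open set $\cO$,
\[
\Big\|\Fi\Big[q(\zeta)\,e^{-i|\zeta|\phi(\upsilon,\zeta/|\zeta|)}\,b(\upsilon,\zeta/|\zeta|)\Big]\Big\|_{L^1(\cO)}\le C\|q\|_{C^N}\|b(\upsilon,\cdot)\|_{L^2(\Sp)}\,\sh(\cO)^{\frac12},
\]
where $C$ is independent of $\upsilon$, $q$ and $\cO$.
\end{lemma}

\begin{proof}
We omit $\upsilon$ from the notation. We may assume that $b$ is real and scalar. The sphere is covered by the $2d$ caps $\{\pm\omega_k\ge d^{-1/2}\}$. After splitting $b$ and relabeling the axes, we may assume that $b$ vanishes outside $\{\omega_1\ge d^{-1/2}\}$.

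Define $\theta:\R\to\R$ by $\hat\theta(r)=(ir)^d(\sin r/r)^{d+4}$. It is the $d$-th derivative of the $(d+4)$-fold convolution power of $\frac12\mathbf 1_{[-1,1]}$. So $\theta$ is a compactly supported piecewise polynomial of class $C^2$, and $\hat\theta\ne0$ on $[\frac12,2]$. Consider
\[
Q(x)=\int_{\Sp}\theta\big(x\cdot\omega-\phi(\omega)\big)\,b(\omega)\,d\omega .
\]
Writing $\theta$ as a Fourier integral and using polar coordinates, we find for $r>0$ that
\begin{equation}\label{Qhat}
\hat Q(r\omega)=(2\pi)^{d-1}r^{1-d}\Big(\hat\theta(r)e^{-ir\phi(\omega)}b(\omega)+\hat\theta(-r)e^{ir\phi(-\omega)}b(-\omega)\Big).
\end{equation}
Since $|\hat\theta(r)|\le\min\{|r|^d,|r|^{-4}\}$, Plancherel's theorem gives $\|Q\|_{H^1}\le C\|b\|_{L^2}$.

Parametrize the cap by $\omega(y)=(\sqrt{1-|y|^2},y)$, so that $\omega_1d\omega=dy$. Then
\[
\partial_1Q(x)=\int_{|y|<1}\theta'\big(x\cdot\omega(y)-\phi(\omega(y))\big)\,b(\omega(y))\,dy .
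\]
This function is continuous in $x$, and the integrand is subanalytic in $(\upsilon,x,y)$. By Lemma \ref{Aomin} there is an integer $N_0$, independent of $\upsilon$ and $x'=(x_2,\dots,x_d)$, such that $\R$ splits into at most $N_0$ intervals on which $Q(\cdot,x')$ is monotone. Therefore
\[
\int_\R|\partial_1Q(x_1,x')|\,dx_1\le2N_0\sup_{x_1}|Q(x_1,x')|\le CN_0\|Q(\cdot,x')\|_{H^1(\R)} .
\]
We integrate in $x'$ and use the Cauchy--Schwarz inequality. For every $x_0\in\R^d$,
\begin{equation}\label{shadow}
\|\partial_1Q\|_{L^1(\cO-x_0)}\le C|\pi_1\cO|^{\frac12}\|Q\|_{H^1}\le C\sh(\cO)^{\frac12}\|b\|_{L^2}.
\end{equation}

Let $\vartheta$ be smooth, equal to $1$ on $[d^{-1/2},1]$ and to $0$ on $[-1,\frac12d^{-1/2}]$. Define $k$ by
\[
\hat k(\zeta)=\frac{q(\zeta)\,\vartheta(\zeta_1/|\zeta|)\,|\zeta|^{d-1}}{(2\pi)^{d-1}\,i\zeta_1\,\hat\theta(|\zeta|)} .
\]
Then $\|k\|_1\le C\|q\|_{C^N}$. The factor $\vartheta$ removes the second term of \eqref{Qhat}, so the function to be estimated equals $k*\partial_1Q$. The lemma now follows from \eqref{shadow}.
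\end{proof}

\begin{lemma}\label{Ldyad}
Fix a polynomial $h$. Let $\Gamma$ be $\Sp$ or one of the sets $\Gamma_\delta=\{\omega\in\Sp:h(\omega)\le\delta\}$. Let $q$ and $\cO$ be as in Lemma \ref{Ltame}. Then for $|\beta|\le N$, uniformly in $t\ge1$, $0<\rho\le4\eta$ and $\delta>0$,
\[
\Big\|\Fi\Big[q(\xi/\rho)\,\mathbf 1_\Gamma(\xi/|\xi|)\,\partial_\xi^\beta e^{tM(\xi)}\Big]\Big\|_{L^1(\cO)}\le Ct^{|\beta|}\rho^{\frac{d-1}2}e^{-ct\rho^2}\|q\|_{C^N}\,|\Gamma|^{\frac12}\sh(\cO)^{\frac12}.
\]
\end{lemma}

\begin{proof}
The substitution $\xi=\rho\zeta$ replaces $\cO$ by $\rho\cO$, and $\sh(\rho\cO)=\rho^{d-1}\sh(\cO)$. We insert \eqref{rep} and separate $r=|\zeta|$ from $\omega$ by Taylor's formula:
\[
b_j(r,\omega)=\sum_{k=0}^{N+1}\frac{(r-\frac12)^k}{k!}\,\partial_r^kb_j(\tfrac12,\omega)+\int_{1/2}^2\frac{(r-r')_+^{N+1}}{(N+1)!}\,\partial_r^{N+2}b_j(r',\omega)\,dr' .
\]
The radial factors are bounded in $C^N(\mathcal A)$, and we absorb them into $q$. Now apply Lemma \ref{Ltame} with the parameter $\upsilon=(t,\rho,u,r',\delta)$, the phase $t\rho\mu_j(\omega)+u$ and the amplitudes $\mathbf 1_\Gamma\,\partial_r^kb_j(r',\omega)$, $k\le N+2$. By \eqref{amp}, their $L^2$-norms are at most $C|\Gamma|^{1/2}(1+T)^{N+4}(1+|u|)^{-2}$. We integrate in $r'$ and $u$ and use $e^{-c_1T}(1+T)^{N+4}\le Ce^{-cT}$.
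\end{proof}

\begin{lemma}\label{LK}
For every $\alpha$ we have $\|\partial_x^\alpha K(t)\|_1\le C(1+t)^{\frac{d-1}4-\frac{|\alpha|}2}$. For $t\ge1$ and $\Lambda\ge1$,
\begin{equation}\label{tail}
\|K(t)\|_{L^1(|x|\ge\Lambda t)}\le C\Lambda^{-\frac12}\,t^{\frac{d-1}4}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded $t$ the symbols $\chi e^{tM}$ are bounded in $C_c^\infty$, so let $t\ge1$. For $|\beta|\le N$, the Fourier transform of $x^\beta\partial_x^\alpha K$ is a linear combination of the terms $\partial^{\beta'}(\chi\xi^\alpha)\,\partial^{\beta-\beta'}e^{tM}$ with $\beta'\le\beta$. We decompose each term with $\psi(\xi/\rho)$, $\rho$ dyadic, and apply Lemma \ref{Ldyad} to a ball. The corresponding $q$ satisfies $\|q\|_{C^N}\le C\rho^{a}$, where $a=\max\{|\alpha|-|\beta'|,0\}$. Since $d\ge2$,
\[
t^{|\beta|-|\beta'|}\sum_\rho\rho^{\frac{d-1}2+a}e^{-ct\rho^2}\le Ct^{|\beta|-|\beta'|-\frac{d-1}4-\frac a2}\le Ct^{|\beta|-\frac{d-1}4-\frac{|\alpha|}2}.
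\]
Hence, for all $R>0$,
\[
\|x^\beta\partial_x^\alpha K\|_{L^1(|x|<R)}\le Ct^{|\beta|-\frac{d-1}4-\frac{|\alpha|}2}R^{\frac{d-1}2}.
\]
The choice $\beta=0$, $R=t$ gives the required bound on the ball $|x|<t$. The choice $|\beta|=N$ gives
\[
\|\partial_x^\alpha K\|_{L^1(R\le|x|<2R)}\le C\,(t/R)^{N-\frac{d-1}2}\;t^{\frac{d-1}4-\frac{|\alpha|}2}.
\]
As $N-\frac{d-1}2>\frac12$, summing over $R=2^k\Lambda t$, $k\ge0$, proves both claims.
\end{proof}

In the commuting case the same resolvent formula shows that there is no growth.

\begin{lemma}\label{Lcomm}
If $A_1^0,\dots,A_d^0$ commute, then $\|\partial_x^\alpha K(t)\|_1\le C(1+t)^{-\frac{|\alpha|}2}$.
\end{lemma}

\begin{proof}
We may take $t$ large. Let $\rho=2^lt^{-1/2}\le4\eta$ with $l\ge0$, so that $T=4^l$. Put $q=\psi$ if $l\ge1$ and $q=\chi_0(|\cdot|)$ if $l=0$. In the latter case we take $\tau_0=1$, so that \eqref{res} and \eqref{inv} hold for $|\xi|\le2\rho$. By Bernstein's inequality and summation in $l$, it suffices to prove
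\begin{equation}\label{commgoal}
\big\|\Fi[q(\zeta)e^{tM(\rho\zeta)}]\big\|_1\le Ce^{\tau_0}(1+T)^C .
\end{equation}

Choose a basis $e_j$ of $X$ in which $A^0(\zeta)=\operatorname{diag}(a_j\cdot\zeta)$. Set
\[
y_j=\tau-t\rho\,a_j\cdot\zeta,\qquad\cR_0=\operatorname{diag}\Big(\frac1{1-iy_j}\Big),\qquad Z(\zeta)=\tau_0-1-t\widetilde M(\rho\zeta).
\]
Then $\cR^{-1}=\cR_0^{-1}+Z$, and $Z$ and its derivatives are $O(1+T)$. Thus
\begin{equation}\label{R2}
\cR^2=\sum_j\frac{\mathcal Q_j}{(1-iy_j)^2},\qquad\mathcal Q_j=(I+\cR_0Z)^{-1}e_je_j^{\top}(I+Z\cR_0)^{-1}.
\end{equation}
By \eqref{res}, $(I+\cR_0Z)^{-1}=I-\cR Z=O(1+T)$ on $\operatorname{supp}q$. So the common determinant of $I+\cR_0Z$ and $I+Z\cR_0$ has modulus at least $c(1+T)^{-n_0}$ there.

We have $\frac1{1-iy}=\frac{1+\mathsf c(y)}2$, where $\mathsf c(y)=\frac{1+iy}{1-iy}$ lies on the unit circle $\mathbb T$. Regard $\mathsf c(y_1),\dots,\mathsf c(y_{n_0})$ as independent variables. Multiply $q\mathcal Q_j$ by a smooth function of the determinant that equals $1$ above the lower bound just found and vanishes below half of it. This gives
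\[
q\mathcal Q_j=\mathcal H_j\big(\mathsf c(y_1),\dots,\mathsf c(y_{n_0}),\zeta\big),
\]
where $\mathcal H_j$ is smooth on $\mathbb T^{n_0}\times\R^d$ and supported in $|\zeta|\le2$. Each derivative of $\mathcal H_j$ is bounded by a constant times a power of $1+T$. Its Fourier coefficients $\mathcal H_{j,\mathbf k}(\zeta)$, $\mathbf k\in\mathbb Z^{n_0}$, therefore satisfy
\[
\sum_{\mathbf k}\|\Fi\mathcal H_{j,\mathbf k}\|_1\prod_i(1+|k_i|)\le C(1+T)^C .
\]
For $k\in\mathbb Z$, the function $\mathsf c^k-(-1)^k$ has $H^1(\R)$-norm at most $C|k|$. So $\mathsf c^k$ is the Fourier transform of a measure of total variation at most $C(1+|k|)$. The same is true of its composition with any real affine function of $\zeta$.

Insert \eqref{R2} into \eqref{inv}, and in the $j$-th term substitute $\tau=t\rho\,a_j\cdot\zeta+u$. For fixed $u$, every $y_i$ is affine in $\zeta$, and $e^{-i\tau}$ only translates the kernel and multiplies it by a number of modulus one. Since $|1-iy_j|^{-2}=(1+u^2)^{-1}$ is integrable, \eqref{commgoal} follows.
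\end{proof}

\subsection{Asymptotic behavior on the wave front}

\begin{lemma}\label{Llim}
For $1\le p<2$ and $\mm\in X$, the constant $\mathcal C_p(\mm)$ is finite and
\[
\lim_{t\to\infty}t^{\gamma_{d-1}(p)}\|K(t)\mm\|_p=\mathcal C_p(\mm).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt t$ and $W(y)=\lambda^dK(\lambda y,t)\mm$, so that $\hat W(\zeta)=\chi(\zeta/\lambda)e^{\lambda^2M(\zeta/\lambda)}\mm$. Put
\[
[f]_p=\lambda^{-(d-1)(\frac1p-\frac12)}\|f\|_p,\qquad\text{so that}\qquad[f]_p\le[f]_1^{\frac2p-1}\,\|f\|_2^{2-\frac2p}.
\]
We must show that $[W]_p\to\mathcal C_p(\mm)$. All the functions below are bounded in $L^2$, uniformly in all parameters. It is therefore enough to estimate errors in $[\,\cdot\,]_1$.

\emph{Step 1: exceptional directions.} Let $j^*=J+1-j$. Then $\nu_{j^*}(-\xi)=-\nu_j(\xi)$, $P_{j^*}(-\xi)=P_j(\xi)$ and $D_{j^*}(-\xi)=D_j(\xi)$. Let $\Omega_j=\{\omega\in\Omega\cap\Sp:\kappa_j(\omega)\ne0\}$. On $\Omega_j$ the map $\nabla\nu_j$ is an immersion with tangent space $\omega^\perp$. Suppose that
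\begin{equation}\label{double}
\nabla\nu_j(\omega)=\nabla\nu_k(\omega'),\qquad\omega\in\Omega_j,\quad\omega'\in\Omega_k .
\end{equation}
If $\omega'=\pm\omega$, Euler's identity $\nu_j(\omega)=\omega\cdot\nabla\nu_j(\omega)$ shows that $(k,\omega')$ is $(j,\omega)$ or $(j^*,-\omega)$. If $\omega'\ne\pm\omega$, the two immersions are transversal. Such pairs $(\omega,\omega')$ form a manifold of dimension $d-2$, so the directions $\omega$ that occur form a null set.

Let $\mathcal Z$ be the union of these null sets, of $\Sp\setminus\Omega$, and of the boundaries of the $\Omega_j$. It is a semialgebraic null set. The cone over it is thus contained in the zero set of a nonzero homogeneous polynomial, and we let $h$ be the square of that polynomial. On $\{h>0\}$ each $\Omega_j$ is open and closed, and \eqref{double} has only the two trivial solutions.

\emph{Step 2: truncation.} For dyadic $\epsilon<1$ and $\delta>0$, put $\varphi_\epsilon(r)=\chi_0(\epsilon r)-\chi_0(r/\epsilon)$ and
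\[
a_j(r\omega)=\varphi_\epsilon(r)\big(1-\chi_0(h(\omega)/\delta)\big)e^{-r^2D_j(\omega)}P_j(\omega)\mm,\qquad W^*=\sum_j\Fi[e^{-i\lambda\nu_j}a_j].
\]
The amplitudes $a_j$ belong to $C_c^\infty(\Omega)$. Let $\Lambda\ge1+\max_j\sup_\Omega|\nabla\nu_j|$. On $|y|\ge\Lambda\lambda$ we estimate $W$ by \eqref{tail}, while $W^*$ is negligible by Lemma \ref{Asp}(i). On $|y|<\Lambda\lambda$ we use
\[
\hat W-\hat W^*=(1-\varphi_\epsilon)\hat W+\varphi_\epsilon\,\chi_0(h/\delta)\hat W+\Big(\varphi_\epsilon\big(1-\chi_0(h/\delta)\big)\hat W-\hat W^*\Big).
\]
Here $1-\varphi_\epsilon$ is the sum of $\psi(2^{-l}\zeta)$ over $2^l\le\epsilon$ and $2^l>1/\epsilon$, and
\[
\chi_0(h/\delta)=-\int_1^2\chi_0'(v)\,\mathbf 1_{\Gamma_{v\delta}}\,dv .
\]
To the first two terms we apply Lemma \ref{Ldyad} with $\rho=2^l/\lambda$ and $\cO=\{|x|<\Lambda t\}$. The $l$-th piece contributes at most $C(2^l\Lambda)^{\frac{d-1}2}e^{-c4^l}|\Gamma|^{1/2}$ to $[\,\cdot\,]_1$. The third term is $O(\lambda^{-1})$ in $L^2$ by Lemma \ref{Lavg}. By the Cauchy--Schwarz inequality on the ball, it contributes $O(\lambda^{-1/2})$. Altogether,
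\[
\limsup_{\lambda\to\infty}\,[W-W^*]_1\le C\Lambda^{-\frac12}+C\Lambda^{\frac{d-1}2}\big(\epsilon^{\frac12}+|\Gamma_{2\delta}|^{\frac12}\big),
\]
with $C$ independent of $\Lambda,\epsilon,\delta$. Since $\Lambda$ is arbitrary and $|\Gamma_{2\delta}|\to0$,
\begin{equation}\label{trunc}
\lim_{\epsilon,\delta\to0}\ \limsup_{\lambda\to\infty}\,[W-W^*]_p=0 .
\end{equation}
In the next two steps $\epsilon$ and $\delta$ are fixed. By Step 1, the functions $a_j^\sharp=a_j\mathbf 1_{\Omega_j}$ and $a_j^\flat=a_j-a_j^\sharp$ are smooth.

\emph{Step 3: degenerate sheets.} Let $\Sigma=\nabla\nu_j(\operatorname{supp}a_j^\flat)$. Each compact set $\pi_k\Sigma$ consists of critical values of $\pi_k\circ\nabla\nu_j:\Omega\cap\Sp\to\R^{d-1}$. By Sard's theorem it has measure zero. Hence $\Sigma$ has bounded open neighborhoods $\cO$ with arbitrarily small shadow. Outside $\lambda\cO$, the function $\Fi[e^{-i\lambda\nu_j}a_j^\flat]$ is negligible by Lemma \ref{Asp}(i). On $\lambda\cO$ we apply Lemma \ref{Ltame} to its finitely many dyadic pieces, with $b=1$ and with $\nu_j$ extended by zero outside $\Omega$. This bounds its $L^1(\lambda\cO)$-norm by $C\lambda^{\frac{d-1}2}\sh(\cO)^{1/2}$. Therefore $\big[\Fi[e^{-i\lambda\nu_j}a_j^\flat]\big]_1\to0$.

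\emph{Step 4: curved sheets.} Let $W^\sharp=\sum_k\Fi[e^{-i\lambda\nu_k}a_k^\sharp]$. For $\omega\in\Omega_j$ with $h(\omega)>\delta/2$, and for $|\sigma|<\sigma_0$, set
\[
\Theta(j,\omega,\sigma)=\nabla\nu_j(\omega)+\sigma\omega .
\]
The Jacobian of $\Theta$ is $|\det(\nabla^2\nu_j(\omega)|_{\omega^\perp}+\sigma I)|$. Take $\sigma_0$ small. By Step 1 and compactness, $\Theta$ is then a local diffeomorphism onto an open set $\mathcal T$, and it identifies exactly the pairs $(j,\omega,\sigma)$ and $(j^*,-\omega,-\sigma)$. The set $\mathcal T$ contains every $\nabla\nu_k(\operatorname{supp}a_k^\sharp)$, so $W^\sharp$ is negligible outside $\lambda\mathcal T$. At $y=\lambda\Theta(j,\omega,\sigma)$ we have
\[
W^\sharp(y)=(2\pi)^{-d}\sum_k\int_0^\infty\!\!\int_{\Sp}e^{i\lambda r(\Theta\cdot\omega'-\nu_k(\omega'))}a_k^\sharp(r\omega')\,d\omega'\,r^{d-1}dr .
\]
Fix small neighborhoods of $(j,\omega)$ and $(j^*,-\omega)$, of a radius independent of $\omega$. For $(k,\omega')$ in the support and outside these neighborhoods we have $|\Theta-\nabla\nu_k(\omega')|\ge c$, after decreasing $\sigma_0$. With a smooth partition of unity, that part decays faster than any power of $\lambda$.

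Near $(j,\omega)$, the function $\Theta\cdot\omega'-\nu_j(\omega')$ has the single critical point $\omega'=\omega$ on the sphere. The critical value is $\sigma$ and the Hessian is $-(\nabla^2\nu_j(\omega)|_{\omega^\perp}+\sigma I)$. By Lemma \ref{Asp}(ii), the integral in $\omega'$ equals $\lambda^{-\frac{d-1}2}e^{i\lambda r\sigma}\tilde a$. Here $\tilde a$ has fixed compact support in $r$ and bounded $r$-derivatives, and
\[
\tilde a\to(2\pi/r)^{\frac{d-1}2}|\kappa_j(\omega)|^{-\frac12}e^{-i\pi\iota_j(\omega)/4}a_j(r\omega)\qquad\text{as }\lambda\to\infty,\ \sigma\to0 .
\]
The neighborhood of $(j^*,-\omega)$ contributes the complex conjugate. Put $z=\lambda\sigma$. Two integrations by parts in $r$ show that $\lambda^{\frac{d-1}2}W^\sharp(\lambda\nabla\nu_j(\omega)+z\omega)$ is $O((1+|z|)^{-2})$ for $|z|<\sigma_0\lambda$. For fixed $z$ it converges to
\[
|\kappa_j(\omega)|^{-\frac12}\big(1-\chi_0(h(\omega)/\delta)\big)\Phi_j^\epsilon(\omega,z),
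\]
where $\Phi_j^\epsilon$ is \eqref{Phi} with the factor $\varphi_\epsilon(r)$ inserted. The volume element is $\lambda^{d-1}(|\kappa_j|+O(|z|/\lambda))\,dz\,d\omega$, and each point is covered twice. Dominated convergence and Step 3 give
\begin{equation}\label{trlim}
\lim_{\lambda\to\infty}[W^*]_p^p=\frac12\sum_j\int_{\Sp}\int_\R|\kappa_j|^{1-\frac p2}\big(1-\chi_0(h/\delta)\big)^p\,|\Phi_j^\epsilon|^p\,dz\,d\omega .
\end{equation}

\emph{Step 5: conclusion.} By Lemmas \ref{Lhyp} and \ref{Lavg}, the smooth dyadic piece of $\Phi_j(\omega,\cdot)$ coming from $r\sim2^l$ has norm at most $C2^{l(d-1)/2}e^{-c4^l}$ in $L^1(\R)\cap L^2(\R)$. So $\Phi_j^\epsilon\to\Phi_j$ in $L^p(\R)$, uniformly in $\omega$. In \eqref{trlim} we first let $\epsilon\to0$. We then let $\delta\to0$ by monotone convergence. Together with \eqref{trunc}, this gives $[W]_p\to\mathcal C_p(\mm)$. The limit is finite by Lemma \ref{LK}.
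\end{proof}

We now return to the Green's function. The term $G^l(I-\Pi)$ below takes the place of the differences of columns in \cite[Lemma 3.2]{WZ}.

\begin{theorem}\label{TG}
Let $k=d-1$; if $A^0_1,\dots,A_d^0$ commute, $k=0$ is also allowed. Then for $1\le p\le2$,
\begin{gather}
\|G^l(t)\|_p\le C(1+t)^{-\gamma_k(p)},\label{G1}\\
\|\nabla G^l(t)\|_p+\|G^l(t)(I-\Pi)\|_p+\|G^l(t)-K(t)\Pi\|_p\le C(1+t)^{-\gamma_k(p)-\frac12}.\label{G2}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{block}, $\|\partial^\alpha K\|_2\le C(1+t)^{-\frac d4-\frac{|\alpha|}2}$. Interpolation with Lemma \ref{LK} or Lemma \ref{Lcomm} gives $\|\partial^\alpha K\|_p\le C(1+t)^{-\gamma_k(p)-\frac{|\alpha|}2}$. On $\operatorname{supp}\chi$ we can write $U=U(0)+\sum\xi_jU^{(j)}(\xi)$ and $V=\Pi+\sum\xi_jV^{(j)}(\xi)$, with $U^{(j)},V^{(j)}\in C_c^\infty$. Thus every entry of $G^l-K\Pi$ is a finite sum of convolutions of entries of $\nabla K$ with fixed Schwartz functions. Finally, $G^l(I-\Pi)=(G^l-K\Pi)(I-\Pi)$.
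\end{proof}

\section{$L^p$-estimate for nonlinear problem}

Let $w$ satisfy \eqref{small}, and let $k$ be as in Theorem \ref{TG}. From \eqref{ref} and \eqref{F0} we obtain $w=G*w_0+\tilde w$, where
\begin{equation}\label{duh}
\tilde w(t)=\int_0^t\Big(G^l(t-\tau)(I-\Pi)*F_0(\tau)+\sum_j\partial_jG^l(t-\tau)*F_j(\tau)+G^h(t-\tau)*\mathcal N(\tau)\Big)d\tau .
\end{equation}

\noindent\textbf{Initial propagation.} Theorem \ref{TG} and Lemma \ref{Lhigh} give
\begin{equation}\label{init}
\|G(t)*w_0\|_{H^1}\le C\varepsilon(1+t)^{-\frac d4},\qquad\|G(t)*w_0\|_1\le C\varepsilon(1+t)^{\frac k4}.
\end{equation}
For $t\ge1$, \eqref{G1} and \eqref{G2} also give $\|G^l(\cdot-y,t)-G^l(\cdot,t)\|_1\le Ct^{\frac{d-1}4}\min\{1,|y|t^{-1/2}\}$. We integrate this against $|w_0(y)|$ and use dominated convergence. With the last term of \eqref{G2} and Lemma \ref{Lhigh}, we find
\begin{equation}\label{mass}
\|G(t)*w_0-K(t)\mm\|_1=o\big(t^{\frac{d-1}4}\big).
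\end{equation}

\noindent\textbf{Nonlinear coupling.} We claim that
\begin{equation}\label{prod}
\sum_{j=0}^d\|F_j\|_1\le C\|w\|_{H^1}^2,\qquad\|\mathcal N\|_{H^1}\le C\varepsilon\|w\|_{H^1},\qquad\|\mathcal N\|_{W^{2N,1}}\le C\varepsilon\|w\|_2 .
\end{equation}
The first bound is immediate. For the others, note that $\|w\|_{W^{N+2,\infty}}\le C\varepsilon$. Each $\partial^\alpha\mathcal N$ is bounded pointwise by a sum of products of at least two factors $|\partial^{\alpha_i}w|$, with $\sum|\alpha_i|\le|\alpha|+2$. If $|\alpha|\le1$, one factor has order at most one. We take it in $L^2$ and the rest in $L^\infty$. If $|\alpha|\le2N$, we take the two factors of highest orders $a,b$ in $L^2$. The other factors have order at most $s/3\le N+2$ and are bounded. Since $a+b\le s$, interpolation gives $\|\nabla^aw\|_2\|\nabla^bw\|_2\le C\|w\|_2\|w\|_{H^s}$. This proves \eqref{prod}.

Let $\mathcal E(t)=\sup_{\tau\le t}(1+\tau)^{\frac d4}\|w(\tau)\|_{H^1}$. Recall that $\hat G^l$ has fixed compact support. From \eqref{duh}, \eqref{init}, \eqref{prod}, Lemma \ref{Lhigh} and \eqref{G2} with $p=2$, we get
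\begin{align*}
\|w(t)\|_{H^1}\le{}&C\varepsilon(1+t)^{-\frac d4}+C\mathcal E(t)^2\int_0^t(1+t-\tau)^{-\frac d4-\frac12}(1+\tau)^{-\frac d2}d\tau\\
&+C\varepsilon\,\mathcal E(t)\int_0^te^{-c(t-\tau)}(1+\tau)^{-\frac d4}d\tau .
\end{align*}
As $d\ge2$, both integrals are $O((1+t)^{-d/4})$. Thus $\mathcal E\le C\varepsilon+C\mathcal E^2+C\varepsilon\mathcal E$. For small $\varepsilon_0$, the continuity of $\mathcal E$ gives
\begin{equation}\label{L2}
\|w(t)\|_{H^1}\le C\varepsilon(1+t)^{-\frac d4}.
\end{equation}
Next we take the $L^1$-norm of \eqref{duh}. By \eqref{G2} with $p=1$, Lemma \ref{Lhigh}, \eqref{prod} and \eqref{L2},
\begin{equation}\label{L1}
\begin{aligned}
\|\tilde w(t)\|_1&\le C\varepsilon^2\int_0^t\Big((1+t-\tau)^{\frac k4-\frac12}(1+\tau)^{-\frac d2}+e^{-c(t-\tau)}(1+\tau)^{-\frac d4}\Big)d\tau\\
&\le C\varepsilon^2(1+t)^{\frac k4-\frac12}\log(2+t).
\end{aligned}
\end{equation}
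The cancellation is essential here. Without it, the bound for $F_0$ would be at least as large as the linear term.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $k=d-1$. Then \eqref{init} and \eqref{L1} give \eqref{upper} for $p=1$, and interpolation with \eqref{L2} gives it for $1\le p\le2$. By \eqref{mass} and \eqref{L1}, the difference $w-K\mm$ is $o(t^{\frac{d-1}4})$ in $L^1$. It is also $O(t^{-\frac d4})$ in $L^2$. Hence it is $o(t^{-\gamma_{d-1}(p)})$ in $L^p$ for $1\le p<2$, and \eqref{limit} follows from Lemma \ref{Llim}.

On $r>0$, the Fourier transform of $\Phi_j(\omega,\cdot)$ is a nonzero multiple of $r^{\frac{d-1}2}e^{-r^2D_j(\omega)}P_j(\omega)\mm$. So $\Phi_j(\omega,\cdot)\equiv0$ exactly when $P_j(\omega)\mm=0$. The condition $\kappa_jP_j\mm\ne0$ is open in $\Omega\cap\Sp$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from \eqref{init}, \eqref{L2} and \eqref{L1} with $k=0$.

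For (ii), let $k$ now denote the rank in the statement. We have $|\hat G^l|\le C$ and $|\hat G^l(I-\Pi)|\le C|\xi|$. So \eqref{duh}, \eqref{prod} and \eqref{L2} give, for $|\xi|\le\eta$,
\[
|\hat{\tilde w}(\xi,t)|\le C\int_0^t\big(|\xi|+e^{-c(t-\tau)}\big)(1+\tau)^{-1}d\tau\le C\Big(|\xi|\log(2+t)+\frac1{1+t}\Big).
\]
Let $\lambda=\sqrt t$. By Lemmas \ref{Lblock}, \ref{Lavg} and \ref{Lhigh} and the continuity of $\hat w_0$,
\[
e^{i\lambda\nu_j(\zeta)}P_j(\zeta)\Pi\,\hat w(\zeta/\lambda,t)\to v(\zeta):=e^{-D_j(\zeta)}P_j(\zeta)\mm
\]
locally uniformly on $\Omega$. Let $\varphi\ge0$ be a nonzero smooth function supported close to the given point, and set
\[
\Psi_\lambda(y)=\int e^{i(\lambda\nu_j(\zeta)-y\cdot\zeta)}\varphi(\zeta)\,v(\zeta)^{\top}P_j(\zeta)\Pi\,d\zeta .
\]
Then $\int\Psi_\lambda(x/\lambda)w(x,t)\,dx\to\int\varphi|v|^2d\zeta>0$. By Lemma \ref{Asp}(iii), $\|\Psi_\lambda\|_\infty\le C\lambda^{-k/2}$, and clearly $\|\Psi_\lambda\|_2\le C$. Therefore
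\[
\|\Psi_\lambda(\cdot/\lambda)\|_{p'}\le C\lambda^{d(1-\frac1p)-k(\frac1p-\frac12)}=Ct^{\gamma_k(p)},
\]
and H\"older's inequality proves (ii).

For (iii), Lemma \ref{Lhyp} provides $j$ and $\zeta_0\in\Omega$ with $\nabla^2\nu_j(\zeta_0)\ne0$. For $\mm\notin\ker P_j(\zeta_0)$ we apply (ii) with $p=1$ and $k\ge1$.
\end{proof}

\section{Appendix}

We first state the two tools quoted above. The globally subanalytic functions are those definable in the structure $\R_{\rm an}$. They include the semialgebraic functions and the restrictions to a closed ball of functions analytic near that ball. The class is closed under composition and differentiation. Complex and matrix valued functions are treated entry by entry.

\begin{lemma}[\cite{CLR,CM,DMM}]\label{Aomin}
Let $f(\upsilon,x_1,y)$ be real and subanalytic, with $x_1\in\R$ and $y\in\R^m$. Suppose that it is integrable in $y$ for every $(\upsilon,x_1)$, and let $I(\upsilon,x_1)=\int f\,dy$. Then there is $N_0$ such that, for every $\upsilon$, the line splits into at most $N_0$ points and intervals on each of which $I(\upsilon,\cdot)$ has constant sign.
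\end{lemma}

Indeed, by \cite{CLR} or \cite[Theorem 1.3]{CM}, $I$ is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. It is therefore definable in $\R_{\rm an,exp}$, which is o-minimal \cite{DMM}. In an o-minimal structure, the fibers of a definable set have a uniformly bounded number of connected components \cite[Chapter 3]{vdD}. One applies this to the sets $\{I>0\}$, $\{I=0\}$ and $\{I<0\}$.

\begin{lemma}[stationary phase, {\cite[Section 7.7]{Hor}}]\label{Asp}
Let $a$ be smooth with compact support, let $\nu$ be real and smooth near $\operatorname{supp}a\subset\R^m$, and let $\lambda\ge1$. Put $I_\lambda(y)=\int e^{i(\lambda\nu(\zeta)-y\cdot\zeta)}a(\zeta)\,d\zeta$.

{\rm(i)} If $|y/\lambda-\nabla\nu|\ge c$ on $\operatorname{supp}a$, then $|I_\lambda(y)|\le C_l(\lambda+|y|)^{-l}$ for every $l$.

{\rm(ii)} Let $\nu$ and $a$ depend smoothly on parameters in a compact set. Suppose that $\zeta=0$ is the only critical point of $\nu$ and that it is nondegenerate. Then $\lambda^{m/2}e^{-i\lambda\nu(0)}I_\lambda(0)$ is bounded together with its derivatives in the parameters, and it converges uniformly to
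\[
(2\pi)^{\frac m2}\,|\det\nabla^2\nu(0)|^{-\frac12}\,e^{\frac{i\pi}4\operatorname{sgn}\nabla^2\nu(0)}\,a(0).
\]

{\rm(iii)} If $\nabla^2\nu(\zeta_0)$ has rank $k$ and $a$ is supported sufficiently close to $\zeta_0$, then $\sup_y|I_\lambda(y)|\le C\lambda^{-k/2}$.
\end{lemma}

It remains to verify Remark \ref{Rmodels}. In both models $d=3$, $\mathsf p$ is a smooth pressure law with $\mathsf p'>0$, and $\mathcal Lu=\mu\Delta u+(\mu+\mu')\nabla\operatorname{div}u$ with $\mu>0$ and $2\mu+\mu'>0$.

\medskip
\noindent\textbf{Magnetohydrodynamics.} We consider solutions with $\operatorname{div}\mathsf H=0$ near the state $(\varrho,u,\mathsf H)=(1,0,be_3)$, $b\neq0$. They satisfy
\[
\left\{\begin{array}{l}
\varrho_t+\operatorname{div}(\varrho u)=0,\\[1mm]
(\varrho u)_t+\sum_j\partial_j\big(\varrho u_ju-\mathsf H_j(\mathsf H-be_3)\big)+\nabla\big(\mathsf p(\varrho)+\frac12|\mathsf H|^2\big)=\mathcal Lu,\\[1mm]
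\mathsf H_t+\sum_j\partial_j(u_j\mathsf H-\mathsf H_ju)=\mu''\Delta\mathsf H,\qquad\mu''>0 .
\end{array}\right.
\]
We have added the vanishing term $be_3\operatorname{div}\mathsf H$ to the momentum equation. This is \eqref{sys} with $g=0$ and $w=(\varrho-1,\varrho u,\mathsf H-be_3)$. With $c_0^2=\mathsf p'(1)$,
\[
A(\xi)(\varrho,m,\mathsf h)=\big(\xi\cdot m,\ \ (c_0^2\varrho+b\mathsf h_3)\xi-b\xi_3\mathsf h,\ \ b(\xi\cdot m)e_3-b\xi_3m\big).
\]
A symmetrizer is $S=\operatorname{diag}(c_0^2,I,I)$. For $\xi\ne0$, the kernel of $B(\xi)$ is spanned by $(1,0,0)$, which is not an eigenvector of $A(\xi)$. So (H1) and (H2) hold.

Near the equator $\{|\xi|=1,\ \xi_3=0\}$, the largest eigenvalue $\nu$ (the fast magnetosonic speed) is simple, and
\begin{align*}
\nu^2&=\tfrac12\Big((c_0^2+b^2)|\xi|^2+\sqrt{(c_0^2+b^2)^2|\xi|^4-4c_0^2b^2|\xi|^2\xi_3^2}\Big)\\
&=(c_0^2+b^2)|\xi|^2-\frac{c_0^2b^2}{c_0^2+b^2}\,\xi_3^2+O(\xi_3^4).
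\end{align*}
The quadratic form on the right is positive definite. Hence $\kappa_J\ne0$ near the equator. Normalize the eigenvector as $(1,m(\omega),\mathsf h(\omega))$. Then $m(\omega)=\nu\omega$ on the equator, and $\nu m_3(\omega)=c_0^2\omega_3$ near it.

An integrable divergence-free field has integral zero, so $\mm=(\mm_0,\mm',0)$. Thus $P_J(\omega)\mm=0$ means that $c_0^2\mm_0+m(\omega)\cdot\mm'=0$. If $\mathcal C_p(\mm)=0$, this holds near the equator by continuity. On the equator it gives $\mm_0=\mm_1'=\mm_2'=0$, and off the equator it then gives $\mm_3'=0$. Hence $\mathcal C_p(\mm)>0$ whenever $\mm\ne0$.

\medskip
\noindent\textbf{The two-phase model.} The system of \cite{Choi,WZ} is
\[
\left\{\begin{array}{l}
\partial_t\varrho_i+\operatorname{div}(\varrho_iu_i)=0,\qquad i=1,2,\\[1mm]
\partial_t(\varrho_1u_1)+\operatorname{div}(\varrho_1u_1\otimes u_1)+\nabla\varrho_1=-\varrho_1(u_1-u_2),\\[1mm]
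\partial_t(\varrho_2u_2)+\operatorname{div}(\varrho_2u_2\otimes u_2)+\nabla\mathsf p(\varrho_2)=\mathcal Lu_2+\varrho_1(u_1-u_2).
\end{array}\right.
\]
Take $w=(\varrho_1-\bar\varrho_1,\varrho_1u_1,\varrho_2-\bar\varrho_2,\varrho_2u_2)$ with $\bar\varrho_1,\bar\varrho_2>0$, and put $c_0^2=\mathsf p'(\bar\varrho_2)$. The source takes its values in $\operatorname{Ran}L=\{(0,v,0,-v):v\in\R^3\}$. A symmetrizer is $S=\operatorname{diag}(1/\bar\varrho_1,I/\bar\varrho_1,c_0^2/\bar\varrho_2,I/\bar\varrho_2)$. For $\xi\neq0$, the space $\ker B(\xi)\cap\ker L$ consists of the vectors with zero momenta, and none of them is an eigenvector of $A(\xi)$. So (H1) and (H2) hold.

The eigenvalues of $A^0(\xi)$ are $0$ and $\pm c_*|\xi|$, where $c_*^2=(\bar\varrho_1+c_0^2\bar\varrho_2)/(\bar\varrho_1+\bar\varrho_2)$. The acoustic eigenvectors are $(\bar\varrho_1,\pm c_*\bar\varrho_1\omega,\bar\varrho_2,\pm c_*\bar\varrho_2\omega)$. The projections $\Pi$ and $P_j$ are orthogonal with respect to $S$. Hence $\mathcal C_p(\mm)>0$ if and only if, at $t=0$,
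\[
\int\big(\varrho_1-\bar\varrho_1+c_0^2(\varrho_2-\bar\varrho_2)\big)dx\ne0\qquad\text{or}\qquad\int(\varrho_1u_1+\varrho_2u_2)\,dx\ne0 .
\]

\end{document}
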